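\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\imu}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\ve}{\mathbf e}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}

\begin{document}

\title[The stochastic Boussinesq and SQG equations]{The stochastic Boussinesq and SQG
equations without dissipation: Global regularity by transport noise}
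\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth, incompressible Stratonovich transport noise yields global
regularity for the inviscid Boussinesq system and for a class of inviscid active scalar
equations in the plane, including the SQG and IPM equations. The noise is linear in space,
as in the Batchelor regime of the Kraichnan model. Given compactly supported data of any
size in a Gevrey class of order less than two, with finite energy in the Boussinesq case,
the solution stays smooth for all times with probability tending to one as the noise
intensity grows. The active scalars scatter along the flow of the noise. As a special case
we obtain global regularity for the deterministic inviscid Boussinesq system near a
hyperbolic flow.

A rescaling transform moves the noise into the Biot--Savart law, where every Fourier mode
is weighted by a geometric Brownian motion. The proof combines a half-derivative gain,
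uniform in the realization of the noise, with the near conservation of the vorticity on
one random line in frequency space.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the global regularity of the inviscid Boussinesq system with
transport noise
\begin{equation}\label{eq:B}
\left\{\begin{aligned}
\dd\omega+u\cdot\nabla\omega\dd t+\circ\dd W\cdot\nabla\omega&=\partial_1\rho\dd t,
   \qquad u=\nabla^\perp\Delta^{-1}\omega,\\
\dd\rho+u\cdot\nabla\rho\dd t+\circ\dd W\cdot\nabla\rho&=0,
\end{aligned}\right.
\end{equation}
and of the active scalar equations
\begin{equation}\label{eq:AS}
\dd\theta+u\cdot\nabla\theta\dd t+\circ\dd W\cdot\nabla\theta=0,
\qquad u=\nabla^\perp\mathfrak m(D)\theta,
\end{equation}
on $\R^2$. Here $W$ is a divergence-free random field, Brownian in time, and
$\nabla^\perp=(-\partial_2,\partial_1)$. The symbols $\mathfrak m(\xi)=|\xi|^{-1}$ and
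$\mathfrak m(\xi)=\imu\xi_1|\xi|^{-2}$ give the surface quasi-geostrophic (SQG) and the
incompressible porous media (IPM) equations.

For $W=0$ these are the classical planar models for singularity formation in the 3D Euler
equations \cite{CMT,MB}. Blow-up from smooth data was established for the Boussinesq
system in the presence of a boundary by Chen and Hou \cite{CH}, and very recently for the
periodic IPM equation by Zheng \cite{Zh}. See \cite{ABC} and its references for the
Euler equations themselves. Positive results are scarce. For the inviscid Boussinesq
system, even small perturbations of a stably stratified state or of a stratified Couette
flow have been controlled only for long finite times \cite{EW,BBCD}.

The noise in \eqref{eq:B} and \eqref{eq:AS} is the one dictated by the transport
structure \cite{Ho}. It preserves all $L^p$-norms of $\rho$ and $\theta$, and it supplies
no damping in the energy estimates. Local well-posedness and a blow-up criterion for
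\eqref{eq:B} on the torus are due to Alonso-Or\'an and Bethencourt de Le\'on \cite{AB}.
Whether such a noise can produce global smooth solutions has, to our knowledge, remained
open for all of these equations. The known mechanism by which transport noise prevents
blow-up \cite{FL,FGL} relies on dissipation.

We answer this question for noise that is linear in space, using the rescaling approach
of Spitz, Zhang and Zhao \cite{SZZ} for the stochastic Zakharov system. Our results are:
\begin{enumerate}
\item global regularity with high probability for \eqref{eq:B} with large Gevrey data;
\item global regularity and scattering with high probability for \eqref{eq:AS};
\item global regularity for the deterministic equations near a hyperbolic flow.
\end{enumerate}

\subsection{Formulation of main results}

Let $B_0,\dots,B_m$ be real traceless $2\times2$ matrices, and let $\beta_1,\dots,\beta_m$
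be independent real Brownian motions on a stochastic basis. For an intensity $c>0$ put
\begin{equation}\label{eq:W}
W(t,x)=c^2t\,B_0x+c\sum_{k=1}^m\beta_k(t)B_kx .
\end{equation}
The case of main interest is $B_0=0$. The flow of $W$ is $y\mapsto A_ty$, where
$A_t\in SL_2(\R)$ solves
\[
\dd A_t=c^2B_0A_t\dd t+c\sum_{k=1}^m B_kA_t\circ\dd\beta_k,\qquad A_0=I.
\]
We write $\zeta_t(\xi)=A_t^{-T}\xi$ for the evolution of a frequency $\xi$.

\medskip
\noindent\textbf{Hypothesis (H).} For $c=1$, the top Lyapunov exponent
$\gamma=\lim_{t\to\infty}t^{-1}\log\|A_t\|$ is positive.
\medskip

By Furstenberg's theorem \cite{BL}, (H) holds if $B_0=0$ and $B_1,\dots,B_m$ generate the
Lie algebra $\mathfrak{sl}_2(\R)$. The basic example is
\[
B_0=0,\quad B_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
B_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
B_3=\sqrt2\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
whose spatial increments are those of the isotropic Kraichnan model in the Batchelor
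regime \cite{CDG}. In this example It\^o's formula gives
\begin{equation}\label{eq:GBM}
|\zeta_t(\xi)|=|\xi|\,e^{c\beta_\xi(t)+c^2t}
\end{equation}
with a standard Brownian motion $\beta_\xi$, so that $\gamma=1$.

In \eqref{eq:AS} we assume that $\mathfrak m$ is continuous on $\R^2\setminus\{0\}$ and that
\begin{equation}\label{eq:m}
\mathfrak m(-\xi)=\overline{\mathfrak m(\xi)},\qquad
|\mathfrak m(\xi)|\le|\xi|^{-\alpha}\quad\text{for some }\alpha\in[1,2).
\end{equation}
SQG and IPM correspond to $\alpha=1$.

\begin{definition}
A smooth solution on $[0,\tau)$, where $\tau$ is a stopping time, is an adapted process
which is continuous in every $H^n(\R^2)$, has supports that are bounded locally uniformly
in $t\in[0,\tau)$, and satisfies the equation in Stratonovich integral form at every $x$.
\end{definition}

Every $C_c^\infty$ datum has a unique maximal smooth solution
(Proposition~\ref{prop:LWP}), whose existence time we call $\tau^*$. Fix $R\ge1$,
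$\lambda_0>0$ and $s_0\in(0,1)$. Let $\cG$ be the space of real functions supported in
$\{|x|\le R\}$ with
\[
\|f\|_{\cG}:=\|e^{\lambda_0\jb\xi^{s_0}}\wh f\|_{L^2}<\infty .
\]
These are Gevrey functions of order $1/s_0$. Their union over $R$ is dense in every
Sobolev space. Finally, let $U(t,y)=A_t^{-1}u(t,A_ty)$ be the velocity seen from the flow
of the noise. Constants in the following statements may depend on the $B_k$, on
$R,\lambda_0,s_0,\alpha$ and on $\nu$, but not on $c$ or on the data.

\medskip
\noindent\textbf{I. The Boussinesq system.}

\begin{theorem}[Global regularity by noise]\label{thm:B}
Assume \emph{(H)} and $s_0\in(\frac12,1)$. For all $\omega_0,\rho_0\in\cG$ with
$\int\omega_0=0$, the solution of \eqref{eq:B} satisfies
\[
\PP(\tau^*=\infty)\longrightarrow1\qquad\text{as }c\to\infty .
\]
More precisely, for each $\nu\in(0,1)$ there are $\eps_0,C>0$ with the following property.
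If $M:=\|\omega_0\|_\cG+c^{-2}\|\rho_0\|_\cG\le\eps_0c^2$, then with probability at least
$1-\nu$ we have $\tau^*=\infty$ and, for all $t\ge0$,
\begin{equation}\label{eq:shear}
\|U(t)\|_{W^{1,\infty}}\le CM,\qquad
\|\ve_-\cdot U(t)\|_{L^\infty}+\|(\ve_+\cdot\nabla)U(t)\|_{L^\infty}\le CMe^{-\gamma c^2t/2}.
\end{equation}
Here $(\ve_-,\ve_+)$ is a random orthonormal basis that depends only on the noise.
\end{theorem}

\noindent\textbf{II. Active scalars.}

\begin{theorem}[Global regularity and scattering by noise]\label{thm:AS}
Assume \emph{(H)}, \eqref{eq:m} and $s_0\in(1-\frac\alpha2,1)$. There is $\kappa_0>0$, and
for each $\nu\in(0,1)$ there is $\eps_0>0$, such that for every $c>0$ the following holds
on an event of probability at least $1-\nu$. For all $\theta_0\in\cG$ with
$\|\theta_0\|_\cG\le\eps_0c^2$, the solution of \eqref{eq:AS} is global, and there is
$\theta_+\in C_c^\infty(\R^2)$ with
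\[
\|\theta(t,A_t\,\cdot)-\theta_+\|_{H^n}\le C_n\|\theta_0\|_\cG\,e^{-\kappa_0c^2t}
\qquad(t\ge0,\ n\in\mathbb N).
\]
\end{theorem}

Taking $m=0$ and $c=1$ removes all randomness and gives the following.

\begin{corollary}[Hyperbolic flows]\label{cor:det}
Let $B_0$ be traceless with real nonzero eigenvalues, and let $s_0\in(\frac12,1)$. If
$\omega_0,\rho_0$ are sufficiently small in $\cG$ and $\int\omega_0=0$, then the
deterministic inviscid Boussinesq system with initial velocity
$B_0x+\nabla^\perp\Delta^{-1}\omega_0$ and initial density $\rho_0$ has a global smooth
solution with velocity $B_0x+u$. Likewise, the SQG and IPM equations with background flow
$B_0x$ have global smooth solutions for small data in $\cG$.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item For $B_0=0$ the noise has mean zero. Each of the norms $\|\rho(t)\|_{L^p}$ and
$\|\theta(t)\|_{L^p}$ is constant in time, so the effect is due to mixing alone. The
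condition $\int\omega_0=0$ says that the initial velocity has finite energy.
\item The results have two restrictions. First, the noise is linear, hence unbounded, in
$x$; bounded or periodic noise is not covered. Second, the data are Gevrey. In particular
we make no claim about the $C^\infty$ data used in the blow-up constructions above.
\item The exponent $\frac12$ has a heuristic explanation. For $c=\gamma=1$ the noise draws
the solution into a filament of width $e^{-t}$. Such filaments are unstable, see
\cite{Ju} for SQG, and a perturbation of initial tangential frequency $n$ may grow at the
rate $\min(e^t,ne^{-t})$. The time integral of this rate is of order $n^{1/2}$. We do not
prove that the exponent is optimal.
\end{enumerate}
\end{remark}

\subsection{Regularization by noise}

\subsubsection{Background and motivation}

Three types of results are closest to ours.

The first type uses non-conservative noise. Linear It\^o noise gives global solutions with
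high probability for the Euler equations \cite{GV} and the Zakharov system \cite{SZZ},
and superlinear It\^o noise prevents blow-up almost surely \cite{BMX}. For SQG,
Buckmaster, Nahmod, Staffilani and Widmayer \cite{BNSW} obtained global Gevrey solutions
with high probability by means of an It\^o random diffusion. In these works the noise
damps the amplitude of the solution.

The second type uses transport noise together with dissipation. It goes back to Flandoli
and Luo \cite{FL}; see \cite{FGL} and the recent advances \cite{Ag,ABL} for the
Navier--Stokes equations. Delayed blow-up by a pseudo-transport noise is studied in
\cite{JR}. Suppression of chemotactic blow-up by a deterministic hyperbolic flow, again
with diffusion, appears in \cite{HT}.

The third type uses spatially rough Kraichnan noise, which gives well-posedness of the 2D
Euler and generalized SQG equations in classes of weak solutions \cite{CM,BGM,BG}. These
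results do not concern the persistence of smoothness.

\subsubsection{Idea of the proof}

\noindent$\bullet$ \textbf{Rescaling transform.} Put
\[
(\Omega,\Gamma,\Theta,V)(t,y)=(\omega,\rho,\theta,u)(t,A_ty),\qquad U=A_t^{-1}V .
\]
By the It\^o--Wentzell formula \cite{Ku}, a smooth solution of \eqref{eq:B} is the same
thing as an adapted smooth solution of the random system
\begin{equation}\label{eq:RB}
\partial_t\Omega+U\cdot\nabla\Omega=g_t\cdot\nabla\Gamma,\qquad
\partial_t\Gamma+U\cdot\nabla\Gamma=0,\qquad
\wh U=-\frac{\imu\xi^\perp}{|\zeta_t(\xi)|^2}\wh\Omega,
\end{equation}
where $g_t=A_t^{-1}(1,0)^T$. In the same way \eqref{eq:AS} becomes
\begin{equation}\label{eq:RAS}
\partial_t\Theta+U\cdot\nabla\Theta=0,\qquad
\wh U=\imu\xi^\perp\mathfrak m(\zeta_t(\xi))\wh\Theta .
\end{equation}
We used $A^{-1}(A^{-T}\xi)^\perp=\xi^\perp$ for $A\in SL_2(\R)$.

In \cite{SZZ}, rescaling places a decaying geometric Brownian motion in front of the
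nonlinearity, and this factor is controlled in norms that respect its scaling in the
intensity. We follow that strategy. By \eqref{eq:GBM}, a conservative noise also produces
such a factor, one for each frequency. Brownian scaling turns large intensity into small
data, and a single random constant accounts for the initial period in which the factor has
not yet decayed.

\smallskip
\noindent$\bullet$ \textbf{Half-derivative gain.} Unlike in \cite{SZZ}, the decay is not
uniform. Near one random line of frequencies the factor $|\zeta_t|^{-1}$ grows
exponentially. In terms of $V$, the velocity $U$ is therefore one derivative worse, if one
asks for bounds uniform in $t$. A mixed-norm estimate recovers half of this derivative
(Lemma~\ref{lem:half}); it plays the part of the local smoothing estimate in \cite{SZZ}.
The other half is absorbed by a decreasing Gevrey radius, as in \cite{LO,BM}.

\smallskip
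\noindent$\bullet$ \textbf{The stable line.} In \eqref{eq:RB} the vorticity grows
exponentially and $U$ need not decay. However, on the exceptional line the right-hand side
of the vorticity equation is exponentially small, because it is in double divergence form
up to the buoyancy term. Hence $\wh\Omega$ stays bounded on that line, and a Taylor
expansion around it shows that $U$ stays bounded. This argument loses derivatives. We
recover them by a two-tier energy method in the spirit of \cite{GT}: a supermartingale
bounds a very high norm with a growth rate that does not depend on its order.

\section{Functional framework: Gevrey and mixed-norm spaces}

\subsection{Notation}

We normalize the Fourier transform so that $\wh{fg}=\wh f*\wh g$. The letter $Q$ runs over
the unit lattice squares of $\R^2$. For $s\in(0,1)$ and $\lambda\in[0,2]$ let
\[
w_k(\xi)=\jb\xi^ke^{\lambda\jb\xi^s},
\]
and define
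\[
\|f\|_k=\|w_k\wh f\|_{L^2},\qquad |f|_k=\|w_k\wh f\|_{L^1},\qquad
[f]_k=\Big(\sum_Q\|w_k\wh f\|_{L^1(Q)}^2\Big)^{1/2}.
\]
The real inner product belonging to $\|\cdot\|_k$ is $\langle\cdot,\cdot\rangle_k$. Later
$\lambda$ will depend on $t$. We have $|f|_k\lesssim[f]_{k+2}\lesssim\|f\|_{k+2}$. Since
$\jb\xi^s$ is subadditive,
\begin{equation}\label{eq:submult}
w_0(\xi)\le w_0(\eta)w_0(\xi-\eta),\qquad
w_k(\xi)\lesssim_k w_k(\eta)w_k(\xi-\eta)\quad(k\ge0).
\end{equation}
Decomposing both factors into unit squares and applying Young's inequality, we get
\begin{equation}\label{eq:young}
\|F*h\|_{L^2}\lesssim\Big(\sum_Q\|F\|_{L^1(Q)}^2\Big)^{1/2}\sum_Q\|h\|_{L^2(Q)}
\lesssim\Big(\sum_Q\|F\|_{L^1(Q)}^2\Big)^{1/2}\|\jb\xi^2h\|_{L^2}.
\end{equation}

\subsection{Compactly supported functions}

\begin{lemma}[Pointwise control]\label{lem:supp}
If $f$ is supported in $\{|y|\le r\}$ with $r\ge1$, and $k\ge0$, then
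\[
\Big(\sum_Q\sup_Q w_k^2\big(|\wh f|+|\nabla\wh f|\big)^2\Big)^{1/2}\lesssim_{k,s} r^2\|f\|_k .
\]
\end{lemma}

\begin{proof}
Fix $s'\in(s,1)$. Choose $\chi\in C_c^\infty$, equal to $1$ on the unit ball, with
$|\wh\chi|+|\nabla\wh\chi|\lesssim e^{-|\xi|^{s'}}$, and let $\chi_r=\chi(\cdot/r)$. For
$|a|\le1$ we have $\partial^a\wh f=(\partial^a\wh{\chi_r})*\wh f$. By \eqref{eq:submult}
and Cauchy--Schwarz,
\[
\sup_Qw_k|\partial^a\wh f|\lesssim
\sum_{Q'}\|w_k\partial^a\wh{\chi_r}\|_{L^2(Q-Q')}\|w_k\wh f\|_{L^2(Q')}.
\]
The first factors have $\ell^1$-norm
$\lesssim\|w_{k+2}\partial^a\wh{\chi_r}\|_{L^2}\lesssim r^{1+|a|}$. The discrete Young
inequality concludes the proof.
\end{proof}

\section{Control of the nonlinearity}

\begin{lemma}[Transport estimate]\label{lem:transport}
Let $U$ be real and divergence free, $k\ge0$ and $\sigma\in[0,1]$. For scalar or
vector-valued $f$,
\[
|\langle U\cdot\nabla f,f\rangle_k|\lesssim_k
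|U|_1\big(\|f\|_k^2+\lambda\|f\|_{k+s/2}^2\big)
+\min\big\{|U|_{k+1}\|f\|_0\|f\|_k,\ [U]_{k-\sigma}\|f\|_4\|f\|_{k+\sigma}\big\}.
\]
The estimate remains valid, uniformly in $L\ge1$, if $\jb\xi^s$ is replaced by
$\phi_L(\xi)=\min(\jb\xi,L)^s$ in the weights and $\|f\|_{k+s/2}$ is replaced by
$\|\phi_L^{1/2}(D)f\|_k$.
\end{lemma}

\begin{proof}
Since $U\cdot\nabla$ is skew-adjoint on $L^2$, the left-hand side is at most
\[
\iint|\xi-\eta|\,|\wh U(\eta)|\,|w_k(\xi)-w_k(\xi-\eta)|\,|\wh f(\xi-\eta)|\,
w_k(\xi)|\wh f(\xi)|\dd\eta\dd\xi .
\]
If $|\eta|\le\frac12|\xi-\eta|$, then $\jb{\xi'}\sim\jb\xi$ for all $\xi'$ on the segment
from $\xi-\eta$ to $\xi$. The mean value theorem and \eqref{eq:submult} give
\[
|\xi-\eta|\,|w_k(\xi)-w_k(\xi-\eta)|\lesssim
w_1(\eta)\,w_k(\xi-\eta)\big(1+\lambda\jb\xi^{s/2}\jb{\xi-\eta}^{s/2}\big).
\]
Young's inequality then yields the first term of the claim.

If $|\eta|>\frac12|\xi-\eta|$, then $|\xi|\le3|\eta|$, and hence
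\[
|\xi-\eta|\,|w_k(\xi)-w_k(\xi-\eta)|\lesssim w_k(\eta)\,|\xi-\eta|\,w_0(\xi-\eta).
\]
The right-hand side is $\lesssim w_{k+1}(\eta)w_0(\xi-\eta)$, which gives the first entry
of the minimum. It is also
$\lesssim w_{k-\sigma}(\eta)\,w_{1+\sigma}(\xi-\eta)\jb\xi^\sigma$, which gives the second
entry by \eqref{eq:young}.

We only used that the exponent $\phi=\jb\xi^s$ is subadditive, radially increasing and
satisfies $\jb\xi|\nabla\phi|\le\phi$. The function $\phi_L$ has the same properties.
\end{proof}

For $A\in SL_2(\R)$ the ellipse $\{|A^{-T}\xi|\le1\}$ has area $\pi$. In polar coordinates
this reads
\begin{equation}\label{eq:area}
\int_{\mathbb S^1}|\zeta_t(\ve)|^{-2}\dd\ve=2\pi\qquad\text{for all }t .
\end{equation}
This conservation law is classical for linear flows, see \cite{ZRMS,CDG}. For the
Boussinesq system we have
\begin{equation}\label{eq:UV}
\wh V=-\frac{\imu\zeta_t^\perp}{|\zeta_t|^2}\wh\Omega,\qquad
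|\wh V|=\frac{|\wh\Omega|}{|\zeta_t|},\qquad |\wh U|=\frac{|\xi|}{|\zeta_t|}|\wh V| .
\end{equation}

\begin{lemma}[Half-derivative gain]\label{lem:half}
If \eqref{eq:UV} holds, then $[U]_{k-1/4}\le C\|V\|_{k+1/4}$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
Each square $Q$ lies in an annulus of width $\sqrt2$ about the origin. By \eqref{eq:area},
$\int_Q|\xi||\zeta_t|^{-2}\dd\xi\le2\sqrt2\pi$. Since
$w_{k-1/4}|\wh U|\le|\xi|^{1/2}|\zeta_t|^{-1}w_{k+1/4}|\wh V|$, the claim follows from
Cauchy--Schwarz on each $Q$.
\end{proof}

\section{LWP and blow-up alternative}

\begin{proposition}\label{prop:LWP}
For data in $C_c^\infty(\R^2)$, the problems \eqref{eq:RB} and \eqref{eq:RAS} have unique
maximal smooth solutions, and these are adapted. If $\tau^*<\infty$, then
$\|\Omega\|_{H^5}+\|\Gamma\|_{H^6}$, respectively $\|\Theta\|_{H^5}$, is unbounded on
$[0,\tau^*)$.

If the data lie in $\cG$, then for each $T<\tau^*$ there is $\lambda_T>0$ such that the
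Fourier transform of the solution, multiplied by $e^{\lambda_T\jb\xi^{s_0}}$, is bounded in
$L^2$ on $[0,T]$.
\end{proposition}

\begin{proof}
Fix a path of the noise. On bounded time intervals $|\zeta_t(\xi)|\sim|\xi|$ and $g_t$ is
bounded. We treat \eqref{eq:RB}. For \eqref{eq:RAS} one replaces $X_k$ below by
$\|\Theta\|_k$ and uses $[U]_k\lesssim\|\Theta\|_k$, which holds because $1\le\alpha<2$.

\emph{Sobolev theory.} Let $X_k^2=\|\Omega\|_k^2+\|\Gamma\|_{k+1}^2$, first with
$\lambda=0$. If the supports lie in $\{|y|\le r\}$, $r\geq1$, then
$\|\wh\Omega\|_{L^\infty}\lesssim r\|\Omega\|_{L^2}$. Together with
$|\wh U|\lesssim|\xi|^{-1}|\wh\Omega|$, this gives $[U]_{k+1}\lesssim r\|\Omega\|_k$.
Lemma~\ref{lem:transport} with $\sigma=0$ yields
\[
\tfrac{\mathrm d}{\mathrm dt}X_k\lesssim_k r(1+X_5)X_k\quad(k\ge5),\qquad
\tfrac{\mathrm d}{\mathrm dt}r\le\|U\|_{L^\infty}\lesssim rX_5 .
\]
The difference of two solutions obeys a Gronwall inequality in $L^2\times H^1$. The usual
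iteration by linear transport equations (cf.\ \cite{MB}) therefore gives existence,
uniqueness and the blow-up alternative. The iteration preserves compact support, and on
$[0,t]$ it uses only $A|_{[0,t]}$. Hence the solution is adapted and $\tau^*$ is a stopping
time.

\emph{Gevrey regularity.} We argue as in \cite{LO}. Let $H\ge1$ bound the Sobolev norm
$X_5$ and $\|\Omega\|_{L^1}$ on $[0,T]$. Now take $s=s_0$, the truncated exponent $\phi_L$
and $\lambda=\lambda(t)$. Write $X$ for the corresponding norm $X_5$, and $Y$ for the same
norm with an extra factor $\phi_L^{1/2}$.

From $e^x\le e+xe^x$ we obtain $\|f\|_k\lesssim\|f\|_{H^k}+\lambda\|f\|_{k+1}$. Thus
\[
|U|_1+\|\Omega\|_4+\|\Gamma\|_4\lesssim H+\lambda X,\qquad [U]_6\lesssim H+X .
\]
By Lemma~\ref{lem:transport}, uniformly in $L$,
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}X^2\le
\big(\dot\lambda+C\lambda(H+\lambda X)\big)Y^2+C(H+\lambda X)(H+X)X .
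\]
Let $\lambda(t)=\lambda_1e^{-C(H+1)t}$ with $\lambda_1\le\min(1,\lambda_0/2)$. Then $X(0)$
is bounded independently of $L$ and $\lambda_1$. As long as $\lambda X\le1$, we have
$H+X(t)\le(H+X(0))e^{C(H+1)t}$, and so $\lambda X\le\lambda_1(H+X(0))$. For small
$\lambda_1$ this bound is less than $1$ and therefore persists on $[0,T]$. Let
$L\to\infty$.
\end{proof}

From now on we take $s<s_0$. By Proposition~\ref{prop:LWP} and interpolation, all the norms
$\|\cdot\|_k$, $|\cdot|_k$, $[\cdot]_k$ used below are finite and continuous on
$[0,\tau^*)$, and the energy identities are justified. For $V$ we use in addition that
$\wh\Omega(t,0)=\wh{\omega_0}(0)=0$.

\section{Global control of the geometric Brownian motion}

\subsection{Scaling}\label{sec:scaling}

Let $\mu=\gamma c^2$. The functions
\[
\mu^{-1}\omega(t/\mu),\qquad\mu^{-2}\rho(t/\mu),\qquad\mu^{-1}\theta(t/\mu)
\]
solve the same equations with intensity $1$, matrices $B_0/\gamma$ and $B_k/\sqrt\gamma$,
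and Brownian motions $\sqrt\mu\,\beta_k(t/\mu)$. The law of the new noise does not depend
on $c$, and its Lyapunov exponent is $1$. It therefore suffices to prove
Theorems~\ref{thm:B} and~\ref{thm:AS} for $c=\gamma=1$, which we assume from now on.

\subsection{The stable line}

\begin{lemma}\label{lem:lyap}
There is a random orthonormal basis $(\ve_-,\ve_+)$ with the following property. For each
$\delta\in(0,1)$ there is an almost surely finite random variable $K\ge1$ such that, for
all $t\ge0$,
\begin{equation}\label{eq:upper}
\|A_t\|=\|A_t^{-1}\|\le Ke^{(1+\delta)t},\qquad|\zeta_t(\ve_-)|\le Ke^{(-1+\delta)t}.
\end{equation}
Consequently, with $\xi_\pm=\xi\cdot\ve_\pm$,
\begin{equation}\label{eq:lower}
|\zeta_t(\xi)|\ge K^{-1}e^{-(1+\delta)t}|\xi|,\qquad
|\zeta_t(\xi)|\ge K^{-1}e^{(1-\delta)t}|\xi_+| .
\end{equation}
\end{lemma}

\begin{proof}
On $SL_2(\R)$ we have $\|A\|=\|A^{-1}\|=\|A^{-T}\|$. For $j\in\mathbb N$, the matrix
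$A_j^{-T}$ is a product of $j$ independent, identically distributed elements of $SL_2(\R)$
with integrable norm, and $j^{-1}\log\|A_j^{-T}\|\to1$. In this situation Oseledets'
theorem \cite{Ru} provides a random unit vector $\ve_-$ with
$j^{-1}\log|A_j^{-T}\ve_-|\to-1$ almost surely.

The variables $\sup_{j\le t\le j+1}\|A_tA_j^{-1}\|$ are identically distributed and
integrable. By Borel--Cantelli their logarithms are $o(j)$. This proves \eqref{eq:upper},
and the first bound in \eqref{eq:lower} follows. Put $\ve_+=\ve_-^\perp$. Since
$\det A_t=1$,
\[
|\xi_+|=|\det(\xi,\ve_-)|=|\det(\zeta_t(\xi),\zeta_t(\ve_-))|
\le|\zeta_t(\xi)|\,|\zeta_t(\ve_-)| ,
\]
which is the second bound.
\end{proof}

Taking a geometric mean of the two bounds in \eqref{eq:lower}, we get for $0\le p\le\alpha$
\begin{equation}\label{eq:mean}
|\zeta_t(\xi)|^{-\alpha}\le K^\alpha e^{-(\alpha-2p-\alpha\delta)t}|\xi|^{-p}|\xi_+|^{p-\alpha}.
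\end{equation}

\section{Noise-regularization for active scalars}

\begin{proof}[Proof of Theorem~\ref{thm:AS}]
Fix $s\in(1-\frac\alpha2,s_0)$ and $p$ with $\max(1-s,\alpha-1)<p<\frac\alpha2$. Put
\[
\kappa=\tfrac12(\alpha-2p),\qquad\delta=\kappa/\alpha,\qquad\lambda(t)=1+e^{-\kappa t}.
\]
Choose $D$ with $\PP(K>D)\le\nu$. We work on the event $\{K\le D\}$ and allow constants to
depend on $D$. Let $\eps=\|\theta_0\|_\cG$, so that $\|\Theta(0)\|_4\lesssim\eps$.

The exponents $1-s-p$ and $p-\alpha$ both lie in $(-1,0)$. Thus \eqref{eq:mean} gives
\[
\sup_Q\int_Q\frac{|\xi|^{1-s}}{|\zeta_t|^\alpha}\dd\xi
\lesssim e^{-\kappa t}\sup_Q\int_Q|\xi_-|^{1-s-p}|\xi_+|^{p-\alpha}\dd\xi
\lesssim e^{-\kappa t}.
\]
Let $T$ be the supremum of all $t<\tau^*$ with $\int_0^t\|U\|_{L^\infty}\le1$. On $[0,T)$
the support of $\Theta$ lies in $\{|y|\le R+1\}$. We have
$w_k|\wh U|\le|\xi|^{1-s}|\zeta_t|^{-\alpha}w_{k+s}|\wh\Theta|$, so Lemma~\ref{lem:supp}
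yields
\[
[U]_k\lesssim_k e^{-\kappa t}\|\Theta\|_{k+s},\qquad
|U|_1\lesssim[U]_3\lesssim e^{-\kappa t}\|\Theta\|_4 .
\]
Lemma~\ref{lem:transport} with $k=4$ and $\sigma=s/2$ now gives
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|\Theta\|_4^2\le
\big(-\kappa+C\|\Theta\|_4\big)e^{-\kappa t}\|\Theta\|_{4+s/2}^2 .
\]
For small $\eps$ the norm $\|\Theta\|_4$ is therefore nonincreasing on $[0,T)$, and
$\int_0^T\|U\|_{L^\infty}\le C\eps/\kappa\le\frac12$. Hence $T=\tau^*$.

Since $\lambda\ge1$, all Sobolev norms of $\Theta$ are bounded by $C_n\eps$, and
Proposition~\ref{prop:LWP} gives $\tau^*=\infty$. For the same reason
$\|U\|_{W^{n,\infty}}\lesssim_n\eps e^{-\kappa t}$. Thus
$\|\partial_t\Theta\|_{H^n}\lesssim_n\eps^2e^{-\kappa t}$, and $\Theta(t)$ converges at the
claimed rate.
\end{proof}

\section{Noise-regularization for the Boussinesq system}

\subsection{Bootstrap setup}

Fix $s\in(\frac12,s_0)$. Since
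$\dd\zeta_t=-B_0^T\zeta_t\dd t-\sum_kB_k^T\zeta_t\circ\dd\beta_k$, It\^o's formula gives
\begin{equation}\label{eq:ito}
\dd|\zeta_t|^{-2}=|\zeta_t|^{-2}\Big(b_0(n_t)\dd t+\sum_{k=1}^mb_k(n_t)\dd\beta_k\Big),
\qquad n_t=\zeta_t/|\zeta_t|,
\end{equation}
with smooth functions $b_k$ on $\mathbb S^1$. Let $C_1=\sup|b_0|+2$. Choose first an
integer $N$ and then $\delta>0$ such that
\begin{equation}\label{eq:param}
\frac{14(C_1+2)}{N-1}\le\frac1{20},\qquad\delta\le\frac1{120},\qquad
18\delta+\frac{7\delta(2N+1)}{s-\frac12}\le1 .
\end{equation}
Let $K$ be given by Lemma~\ref{lem:lyap} for this $\delta$, and fix $D$ with
$\PP(K>D)+D^{-1}\le\nu$. Set
\[
\lambda(t)=e^{-\delta t},\qquad\eps=\|\omega_0\|_\cG+\|\rho_0\|_\cG,\qquad
S(t)=\|V\|_4+\|\Gamma\|_4 .
\]
We may assume $\eps>0$. Implicit constants may depend on all the parameters fixed so far,
but not on $\eps$ or $t$, and $\eps$ is taken small in terms of these parameters.

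By Lemma~\ref{lem:supp} and $\wh{\omega_0}(0)=0$, at time zero we have
\begin{equation}\label{eq:data}
w_{12}|\wh{\omega_0}|\lesssim\eps\min(1,|\xi|),\qquad
\|V\|_N+\|\Gamma\|_N+\|\Omega\|_N+|U|_8\lesssim\eps .
\end{equation}
Let $\tau$ be the first time in $[0,\tau^*)$ at which one of the inequalities
\begin{equation}\label{eq:boot}
|U|_8<\eps^{3/4},\qquad S(t)<\eps^{3/4}e^{6\delta t}
\end{equation}
fails, with $\tau=\tau^*$ if there is no such time. This is a positive stopping time,
because \eqref{eq:boot} involves neither $K$ nor $\ve_\pm$.

Taking the curl of the convective term in the original variables, we can write the
vorticity equation as
\begin{equation}\label{eq:curl}
\partial_t\wh\Omega=\imu\zeta_t^\perp\cdot\Big(-\wh{U\cdot\nabla V}+(0,\wh\Gamma)^T\Big),
\qquad\wh{U\cdot\nabla V}=\imu\,\wh{V\otimes V}\,\zeta_t .
\end{equation}

\subsection{Control of the top-order norm}

\begin{proposition}\label{prop:top}
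With probability at least $1-D^{-1}$,
\begin{equation}\label{eq:top}
\|V\|_N+\|\Gamma\|_N\lesssim\eps e^{C_1t/2}\qquad\text{for all }t<\tau .
\end{equation}
\end{proposition}

\begin{proof}
Let $\cE$, $\cE'$ and $\cD$ denote $\|V\|_k^2+\|\Gamma\|_k^2$ for $k=N$, $k=N+\frac14$ and
$k=N+\frac s2$, respectively. For fixed $\xi\ne0$ the process $\wh\Omega(t,\xi)$ is adapted
and $C^1$ in $t$. By \eqref{eq:UV} and \eqref{eq:curl},
\[
|\zeta_t|^{-2}\partial_t|\wh\Omega|^2
=2\operatorname{Re}\ \overline{\wh V}\cdot\Big(-\wh{U\cdot\nabla V}+(0,\wh\Gamma)^T\Big).
\]
We apply the product rule and \eqref{eq:ito} to $w_N^2|\wh\Omega|^2|\zeta_t|^{-2}$ and
integrate in $\xi$. The stochastic Fubini theorem applies after localization. Adding the
energy identity for $\Gamma$, we obtain
\[
\dd\cE\le\Big(-2\delta\lambda\cD+(C_1-1)\cE
+2|\langle U\cdot\nabla V,V\rangle_N|+2|\langle U\cdot\nabla\Gamma,\Gamma\rangle_N|\Big)\dd t
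+\dd\mathcal M,
\]
where $\mathcal M=\sum_{k\geq1}\iint b_k(n_t)w_N^2|\wh V|^2\dd\xi\dd\beta_k$ is a local
martingale.

By Lemma~\ref{lem:transport} with $\sigma=\frac14$ and Lemma~\ref{lem:half}, the two
transport terms are at most
\[
C_N|U|_1(\cE+\lambda\cD)+C_NS\,\cE' ,
\]
with a deterministic constant $C_N$. Assume $C_N\eps^{1/4}\le\delta$. For $t<\tau$ the first
summand is at most $\cE+\delta\lambda\cD$.

For the second summand put $\Lambda_t=\exp\big(7\delta t/(s-\frac12)\big)$. If
$\jb\xi\ge\Lambda_t$, then
\[
C_NS\jb\xi^{1/2}\le\delta e^{6\delta t}\jb\xi^{1/2}\le\delta\lambda\jb\xi^s .
\]
These frequencies thus contribute at most $\delta\lambda\cD$. By \eqref{eq:boot} and
\eqref{eq:param}, the remaining frequencies contribute at most
$C_NS^3\Lambda_t^{2N+1}\le\eps^2e^t$. Altogether,
\[
\dd\cE\le(C_1\cE+\eps^2e^t)\dd t+\dd\mathcal M\qquad\text{on }[0,\tau).
\]
Since $C_1\ge2$, the process $Z_t=e^{-C_1t}\cE(t)+\eps^2e^{-t}$ is a nonnegative local
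supermartingale on $[0,\tau)$. The maximal inequality gives
$\PP(\sup_{t<\tau}Z_t\ge DZ_0)\le D^{-1}$, and $Z_0\lesssim\eps^2$ by \eqref{eq:data}.
\end{proof}

For the rest of the section we work on the event where $K\le D$ and \eqref{eq:top} holds.
Its probability is at least $1-\nu$. All estimates are for $t<\tau$.

\subsection{Control of the lower-order norms}

\begin{lemma}\label{lem:low}
The functions $\Omega(t)$ and $\Gamma(t)$ are supported in $\{|y|\le R+t\}$, and
\begin{gather}
\|\Gamma\|_7\lesssim\eps e^{\delta t},\qquad\|\Omega\|_6\lesssim\eps e^{(1+2\delta)t},
\label{eq:low}\\
\|V\|_{14}\lesssim\eps^{3/4}e^{t/10},\qquad\|\Gamma\|_{14}\lesssim\eps e^{t/10},\qquad
\|\Omega\|_{12}\lesssim\eps e^{11t/10}.\label{eq:mid}
\end{gather}
\end{lemma}

\begin{proof}
The supports are carried by the flow of $U$, and $\|U\|_{L^\infty}\le|U|_8\le1$.

We use Lemma~\ref{lem:transport} with the first entry of the minimum. Since
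$|U|_8\le\eps^{3/4}$, the term containing $\lambda\|f\|_{k+s/2}^2$ is absorbed by the
contribution of $\dot\lambda=-\delta\lambda$. We are left with
\[
\tfrac{\mathrm d}{\mathrm dt}\|\Gamma\|_7\le\delta\|\Gamma\|_7,\qquad
\tfrac{\mathrm d}{\mathrm dt}\|\Omega\|_6\le\delta\|\Omega\|_6+\|A_t^{-1}\|\,\|\Gamma\|_7 .
\]
Together with \eqref{eq:upper}, this proves \eqref{eq:low}.

Next, \eqref{eq:UV} and \eqref{eq:top} give
$\|\Omega\|_{N-1}\le\|A_t^{-1}\|\,\|V\|_N\lesssim\eps e^{(C_1+2)t}$. We interpolate this
bound and \eqref{eq:top} with the bounds for $\|\Omega\|_0$, $\|\Gamma\|_0$ and $\|V\|_0$
contained in \eqref{eq:low} and \eqref{eq:boot}. By \eqref{eq:param}, the interpolation
costs at most a factor $e^{t/20}$, and $6\delta\le\frac1{20}$. This gives \eqref{eq:mid}.
\end{proof}

\subsection{The vorticity near the stable line}

\begin{proposition}\label{prop:point}
For $j\in\{6,12\}$ and all $\xi\in\R^2$,
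\begin{equation}\label{eq:point}
w_j(\xi)|\wh\Omega(t,\xi)|\lesssim
\eps\min(1,|\xi|)+e^{(-1+2\delta)t}\|\Omega\|_j\,|\zeta_t(\xi)| .
\end{equation}
\end{proposition}

\begin{proof}
First let $\xi\in\R\ve_-$. Then $|\zeta_t(\xi)|\lesssim e^{(-1+\delta)t}|\xi|$ for all $t$.
By \eqref{eq:curl},
\[
|\partial_t\wh\Omega|\lesssim|\zeta_t|^2|\wh{V\otimes V}|+|\zeta_t||\wh\Gamma| .
\]
Cauchy--Schwarz, \eqref{eq:submult}, Lemma~\ref{lem:supp} and \eqref{eq:mid} give
\[
w_{14}|\wh{V\otimes V}|\lesssim\|V\|_{14}^2\lesssim\eps e^{t/5},\qquad
w_{14}|\wh\Gamma|\lesssim(R+t)^2\|\Gamma\|_{14}\lesssim\eps e^{t/5}.
\]
Hence $w_{12}|\partial_t\wh\Omega|\lesssim\eps e^{-t/2}\min(1,|\xi|)$. The weight $w_{12}$
decreases in $t$, so integration in time and \eqref{eq:data} yield
\begin{equation}\label{eq:trace}
w_{12}(\xi)|\wh\Omega(t,\xi)|\lesssim\eps\min(1,|\xi|)\qquad(\xi\in\R\ve_-).
\end{equation}

Now let $\xi=\xi_-\ve_-+\xi_+\ve_+$ be arbitrary. If $|\xi_+|\le1$, then $w_j$ is
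comparable to $w_j(\xi)$ on the segment from $\xi_-\ve_-$ to $\xi$. The mean value theorem,
\eqref{eq:trace} and Lemma~\ref{lem:supp} show that
\[
w_j(\xi)|\wh\Omega(t,\xi)|\lesssim\eps\min(1,|\xi|)+|\xi_+|(R+t)^2\|\Omega\|_j .
\]
If $|\xi_+|>1$, the same bound follows directly from Lemma~\ref{lem:supp}. It remains to
use $(R+t)^2\lesssim e^{\delta t}$ and the second inequality in \eqref{eq:lower}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

We improve both inequalities in \eqref{eq:boot}. We first combine \eqref{eq:UV},
\eqref{eq:point} with $j=6$, and \eqref{eq:low}:
\[
\|V\|_4^2\lesssim\eps^2\int\frac{\min(1,|\xi|)^2}{\jb\xi^4|\zeta_t|^2}\dd\xi
+\eps^2e^{8\delta t}\int\jb\xi^{-4}\dd\xi .
\]
By \eqref{eq:area}, the first integral equals
$2\pi\int_0^\infty\min(1,r)^2\jb r^{-4}r^{-1}\dd r$. This is finite and independent of $t$.
Together with the bound for $\Gamma$ in \eqref{eq:low}, we get
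\begin{equation}\label{eq:imp1}
S(t)\lesssim\eps e^{4\delta t}.
\end{equation}

Next we combine $|\wh U|=|\xi||\zeta_t|^{-2}|\wh\Omega|$, \eqref{eq:point} with $j=12$, and
\eqref{eq:mid}:
\[
|U|_8\lesssim\eps\int\frac{|\xi|}{\jb\xi^4|\zeta_t|^2}\dd\xi
+\eps e^{(\frac1{10}+2\delta)t}\int\frac{|\xi|}{\jb\xi^4|\zeta_t|}\dd\xi .
\]
By \eqref{eq:area}, the first integral equals $2\pi\int_0^\infty\jb r^{-4}\dd r$. By
\eqref{eq:mean} with $\alpha=1$ and $p=\frac14$, the second integral is
\[
\lesssim e^{(-\frac12+\delta)t}\int\jb\xi^{-4}|\xi|^{3/4}|\xi_+|^{-3/4}\dd\xi
\lesssim e^{(-\frac12+\delta)t}.
\]
Since $\frac1{10}+3\delta<\frac12$, we conclude that
\begin{equation}\label{eq:imp2}
|U|_8\lesssim\eps .
\end{equation}

Suppose that $\tau<\infty$. Then \eqref{eq:low} and Proposition~\ref{prop:LWP} show that
$\tau<\tau^*$. By continuity, one of the inequalities in \eqref{eq:boot} becomes an equality
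at $t=\tau$. For small $\eps$ this contradicts \eqref{eq:imp1} or \eqref{eq:imp2}. Hence
$\tau=\tau^*=\infty$ with probability at least $1-\nu$.

The first bound in \eqref{eq:shear} follows from \eqref{eq:imp2}. For the second, note that
$|\ve_-\cdot\xi^\perp|=|\xi_+|$. By \eqref{eq:lower} and \eqref{eq:imp1},
\[
\|\ve_-\cdot U\|_{L^\infty}+\|(\ve_+\cdot\nabla)U\|_{L^\infty}
\lesssim\int\jb\xi\frac{|\xi_+|}{|\zeta_t|}|\wh V|\dd\xi
\lesssim e^{(-1+\delta)t}\|V\|_4\lesssim\eps e^{-t/2}.
\]
Undoing the scaling of Subsection~\ref{sec:scaling} gives the quantitative statement for
every $c$. For fixed data the condition $M\le\eps_0c^2$ holds for all large $c$, and $\nu$
is arbitrary. Therefore $\PP(\tau^*=\infty)\to1$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:det}]
Take $m=0$ and $c=1$. Then $A_t=e^{tB_0}$ satisfies (H). The field $B_0x$ is divergence free
and has constant vorticity, so \eqref{eq:B} is the deterministic Boussinesq system for the
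velocity $B_0x+u$. Apply Theorems~\ref{thm:B} and~\ref{thm:AS} with $\nu=\frac12$. The
conclusions are deterministic and have positive probability, so they hold.
\end{proof}

\end{document}
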